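\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\osc}{\mathop{\rm osc}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Large Solutions of the One-dimensional Compressible Navier--Stokes Equations with Kinetic Temperature Exponents and a Density Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for a one-dimensional ideal polytropic gas whose viscosity and heat conductivity behave like $\theta^\alpha h$, where $h$ depends on the density. Let $0<\alpha\le1$, which includes every exponent from hard spheres to Maxwell molecules, and let $\gamma>1$. For arbitrarily large $H^1$ data there is a unique global strong solution, which obeys time-independent bounds and converges to the constant state, provided that $h$ grows at least linearly at high density. This correction may be arbitrarily small and may be absent below any prescribed density. Neither $\alpha$ nor $\gamma-1$ has to be small. For $h\equiv1$ the same conclusions hold unless the density becomes unbounded.\\

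\noindent{\bf A.M.S. Mathematics Subject Classification:} 35Q35, 35D35, 35B40, 76N10
\end{abstract}

\tableofcontents

\section{Introduction and main result}

A viscous and heat conducting gas in plane motion obeys the Navier--Stokes system
\begin{equation}\label{euler}
\left\{\begin{aligned}
\rho_\tau+(\rho u)_y&=0,\\
(\rho u)_\tau+(\rho u^2+p)_y&=(\mu u_y)_y,\\
(\rho E)_\tau+(\rho uE+up)_y&=(\kappa\theta_y+\mu uu_y)_y .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$. We consider ideal polytropic gases, for which $p=R\rho\theta$ and $E=C_v\theta+\frac12u^2$, with $C_v=R/(\gamma-1)$ and $\gamma>1$.

Kinetic theory prescribes the viscosity $\mu$ and the heat conductivity $\kappa$. For a dilute gas with intermolecular potential $r^{-s}$, the Chapman--Enskog expansion \cite{CC} gives
\[
\mu,\ \kappa\ \propto\ \theta^\alpha,\qquad \alpha=\frac12+\frac2s .
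\]
Thus $\alpha$ runs from $\frac12$ (hard spheres) to $1$ (Maxwell molecules) as $s$ decreases from $\infty$ to $4$. At high density this expansion is no longer valid, and in Enskog's theory the coefficients are multiplied by factors which grow with the density.

For constant viscosity, the large data theory goes back to Kazhikhov and Shelukhin \cite{KS}. See \cite{JK,PZ} for temperature dependent conductivity and \cite{LL} for the large time behavior on the line. When $\mu$ depends on $\theta$, the following results contain a small parameter.
\begin{itemize}
\item Liu, Yang, Zhao and Zou \cite{LYZZ} take $\gamma-1$ small.
\item Wang and Zhao \cite{WZ} allow any $\gamma$ and consider $\mu,\kappa\propto\theta^\alpha h(v)$, where $v=1/\rho$ and $h\ge c(v^{\ell_1}+v^{-\ell_2})$ with $\ell_1,\ell_2\ge1$. They take $|\alpha|$ small.
\item The case $h\equiv1$ is treated in \cite{SZZ,WaZh}, again for small $\alpha$.
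\end{itemize}
In each case the required smallness depends on the data. Hence these theorems do not reach large data for a given kinetic exponent and $\gamma=5/3$. Our purpose is to remove the small parameter.

In the Lagrangian mass coordinate $x$, the system (\ref{euler}) reads
\begin{equation}\label{NS}
v_t=u_x,\qquad u_t=\sigma_x,\qquad C_v\theta_t=\sigma u_x+q_x,
\qquad\mbox{where}\quad \sigma=\frac{\mu u_x}{v}-p,\quad q=\frac{\kappa\theta_x}{v}.
\end{equation}
The initial data $(v_0,u_0,\theta_0)$ are assumed to satisfy
\begin{equation}\label{data}
(v_0-1,u_0,\theta_0-1)\in H^1(\R),\qquad \inf v_0>0,\qquad\inf\theta_0>0 .
\end{equation}
A {\it strong solution} on $[0,T]$ is one with $v,\theta>0$, $(v-1,u,\theta-1)\in C([0,T];H^1)$ and $u_t,\theta_t,u_{xx},\theta_{xx}\in L^2(\R\times(0,T))$.

We take $\mu=m(\theta)h(v)$ and $\kappa=\kappa(v,\theta)$, where $m,h,\kappa$ are positive $C^2$ functions. We suppose that, for some $\alpha>0$ and $C_0\ge1$,
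\begin{itemize}
\item[(H$_1$)] $m\ge\theta/C_0$ for $\theta\le1$, while $\theta^\alpha/C_0\le m\le C_0\theta^\alpha$ and $|m'|\le C_0m$ for $\theta\ge1$;
\item[(H$_2$)] $h\ge1/C_0$ and $v|h'|\le C_0h^2$;
\item[(H$_3$)] $\mu/C_0\le\kappa\le C_0\mu$.
\end{itemize}

\begin{Theorem}\label{T1}
Let $\gamma>1$. Assume {\rm(H$_1$)--(H$_3$)} and
\begin{equation}\label{corr}
\inf_{v>0}vh(v)>0 .
\end{equation}
Then for all data satisfying {\rm(\ref{data})}, the system {\rm(\ref{NS})} has a unique global strong solution. There is a constant $C$, independent of $t$ and $x$, such that
\begin{equation}\label{bounds}
C^{-1}\le v\le C,\qquad C^{-1}\le\theta\le C,\qquad \|(v-1,u,\theta-1)(t)\|_{H^1}\le C .
\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{x\in\R}|(v-1,u,\theta-1)(x,t)|=0 .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
Assume only {\rm(H$_1$)--(H$_3$)}, so that $h\equiv1$ is allowed. Let $[0,T^*)$ be the maximal interval of existence of the strong solution with data {\rm(\ref{data})}. If the density is bounded above on $\R\times[0,T^*)$, then $T^*=\infty$, and {\rm(\ref{bounds})} and {\rm(\ref{limit})} hold.
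\end{Theorem}

\begin{Remark}{\rm We comment on the scope of these theorems.
\begin{itemize}
\item Theorem \ref{T1} applies to
\[
\mu=\bar\mu\,\theta^\alpha(1+\varepsilon\rho),\qquad\kappa=\bar\kappa\,\theta^\alpha(1+\varepsilon\rho),\qquad0<\alpha\le1,
\]
for all $\bar\mu,\bar\kappa,\varepsilon>0$. These parameters and $\gamma$ are fixed before the data are chosen. One may also take $h\equiv1$ for all densities below any given value.
\item Compared with \cite{WZ}, a positive exponent need not be small, $h$ need not grow near vacuum, and $H^1$ data suffice. The exponents of $m$ at low and at high temperature may also differ.
\item The uncorrected case $h\equiv1$ is {\it not} settled here. Theorem \ref{T2} reduces it to an upper bound for the density: neither vacuum, nor zero or infinite temperature, nor a gradient singularity can occur while the density stays bounded. We do not know how to prove that bound.
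\end{itemize}}
\end{Remark}

We now describe the proof. The main task is to bound $v$ from above and below, and there are two classical ways of doing so.
\begin{itemize}
\item[(i).] The method of \cite{KS} rests on the fact that $\int\sigma\,dt$ along a particle path is controlled by the momentum. If $\mu$ depends on $\theta$, one needs $\int\sigma/m(\theta)\,dt$ instead, and an integration by parts produces $m'(\theta)\theta_t$.
\item[(ii).] The method of Kanel' \cite{Ka} estimates $\mu v_x/v$ in $L^2$. If $\mu$ depends on $\theta$, its equation contains $m'(\theta)(\theta_tv_x-\theta_xu_x)$.
\end{itemize}
The small parameters in the works above serve to absorb these terms.

We follow the first route but use no bound on $\theta_t$. We average the conserved quantities $(u,E)$ over a dyadic family of windows around the particle and write $1/m(\theta)$ as a telescoping sum. Each term is integrated by parts in time against the momentum in a window of the same size. The windows are measured in the coordinate $dz=v\,dx/h(v)$, while the averages are taken with respect to mass. With this choice the masses of the windows cancel. Hardy's inequality then sums the errors in terms of the dissipation, with constants which do not depend on the bounds of $v$ (Lemma \ref{Lkey}). The dyadic splitting is in the spirit of Young's integral \cite{Y}. The upper bound of $\theta$ comes afterwards, from a weak Harnack inequality in a cylinder scaled to the maximal temperature, as in DiBenedetto's method of intrinsic scaling \cite{DB}.

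Section 2 collects identities and linear estimates. The a priori estimates are proved in Section 3, and the theorems in Section 4.

\medskip
\noindent{\bf Notations:} $C$ and $c$ are positive constants which may change from line to line. In Section 3 they depend on the coefficients, the data and the number $\delta$ in (\ref{apriori}), but never on time. We write $f\sim g$ if $cg\le f\le Cg$. The norms of $L^2(\R,dx)$ and $L^\infty(\R)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$, and $|\cdot|$ is Lebesgue measure in $x$ or in $(x,t)$. After rescaling $u$ and $t$ we may assume $R=1$.

\section{Preliminaries}

Set
\[
\nu(v)=\frac v{h(v)},\qquad\Phi(v)=\int_1^v\frac{d\xi}{\nu(\xi)} .
\]
By (H$_2$),
\begin{equation}\label{nu}
\nu\le Cv,\qquad|\nu'|\le C,\qquad|\ln\nu|\le C(1+|\Phi|),
\end{equation}
and $\Phi$ is an increasing bijection from $(0,\infty)$ to $\R$.

At each fixed time we write $dz=\nu\,dx$ and $f_z=f_x/\nu$, so that $f_x\,dx=f_z\,dz$. Time derivatives are always taken at fixed $x$. Put $n=\kappa/(C_vh)$, so that $n\sim m$. Then
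\begin{equation}\label{flux}
\sigma=mu_z-p,\qquad q=C_vn\theta_z,\qquad J:=\sigma u+q=nE_z+(m-n)uu_z-pu .
\end{equation}
The system (\ref{NS}) gives
\begin{gather}
U_t=F_x,\qquad\mbox{where } U=(u,E),\quad F=(\sigma,J),\label{cons}\\
C_v\theta_t-q_x=\nu\,(mu_z^2-pu_z),\label{heat}\\
\Phi(v)_t=\frac\sigma m+\frac\theta{vm}.\label{Phi}
\end{gather}
For the pressure we have
\begin{equation}\label{press}
p\,dz=\frac\theta h\,dx,\qquad p^2\,dz=\frac{\theta^2}{vh}\,dx .
\end{equation}

Next, for $r_j=2^{-j}r_0$ we have the Hardy inequality
\begin{equation}\label{hardy}
\sum_{j\ge0}\frac1{r_j}\Big(\int_{|z|<r_j}|f|\,dz\Big)^2\le C\int_{|z|<r_0}f^2\,dz .
\end{equation}
Indeed, the $j$-th term is at most $4r_j^{-1/2}\int_{|z|<r_j}|z|^{1/2}f^2dz$, and $\sum_{r_j>|z|}r_j^{-1/2}\le C|z|^{-1/2}$.

Finally we recall three facts from the De Giorgi--Nash--Moser theory; see \cite{LSU}, \cite{Ar} and \cite{Tr} respectively. Let $Q_r=(-r,r)\times(-r^2,0]$ and $Lf=f_t-(af_x)_x$, where $a$ is measurable and $\Lambda^{-1}\le a\le\Lambda$. The constants depend on $\Lambda$.
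\begin{itemize}
\item[(P$_1$)] There is $\beta\in(0,1)$ such that a weak solution of $Lf=g_x$ in $Q_r$ satisfies
\[
\osc_{Q_\varrho}f\le C(\varrho/r)^\beta\Big(\osc_{Q_r}f+r\sup|g|\Big),\qquad0<\varrho\le r .
\]
\item[(P$_2$)] The fundamental solution of $L$ is nonnegative and bounded by $C(t-s)^{-1/2}e^{-c|x-y|^2/(t-s)}$. Let $H\in L^2$ be supported in $Q_r$, and let $P$ be the solution of $LP=H$ on $\R\times(-\infty,0]$ which vanishes for $t\le-r^2$. Then $P$ is continuous, and the Gaussian bound gives
\[
|P(0,0)|\le C\sum_{j\ge0}\frac{2^j}r\iint_{Q_{2^{-j}r}}|H| .
\]
\item[(P$_3$)] If $f\ge0$ is continuous and $Lf\ge0$ weakly in $Q_4$, then for $0<\tau<1$
\[
\iint_{Q_2\cap\{t<-\tau\}}f\le C(\tau)f(0,0).
\]
\end{itemize}

\section{Energy estimates}

We start with the standard local theory, which follows by linearization and contraction; cf. \cite{AKM,WaZh}.

\begin{Lemma}[Local existence]\label{Lloc}
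For data satisfying {\rm(\ref{data})}, there is a unique strong solution on some interval $[0,t_1]$, and it satisfies bounds of the form {\rm(\ref{bounds})} there. Both $t_1>0$ and these bounds depend on the data only through an upper bound for the $H^1$ norm and positive lower bounds for $v_0$ and $\theta_0$.
\end{Lemma}

In the rest of this section (H$_1$)--(H$_3$) hold, and $(v,u,\theta)$ is a strong solution on each compact subinterval of $[0,T)$, where $t_1<T\le\infty$. We make the {\it a priori} assumption
\begin{equation}\label{apriori}
vh(v)\ge\delta>0\qquad\mbox{on }\R\times[0,T).
\end{equation}
By (\ref{press}) it gives
\begin{equation}\label{p2}
p^2\,dz\le\delta^{-1}\theta^2\,dx .
\end{equation}
This is the only way in which (\ref{apriori}) is used. Define $\phi(\xi)=\xi-1-\ln\xi$ and
\[
D(t)=\int m\Big(\frac{u_z^2}\theta+\frac{\theta_z^2}{\theta^2}\Big)dz,\qquad
\Omega_t=\Big\{x:\ \max(|v-1|,|u|,|\theta-1|)>\tfrac14\Big\}.
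\]

\begin{Lemma}[Basic energy estimate]\label{Lbasic}
There are constants $C,L,d_0>0$ such that
\begin{gather}
\int\big(\phi(v)+u^2+\phi(\theta)\big)(x,t)\,dx+\int_0^TD\,d\tau\le C,\label{ent}\\
\int_{\Omega_t}(1+v+u^2+\theta)\,dx\le C,\qquad\int_{\Omega_t}dz\le L .\label{Om}
\end{gather}
If $D(t)\le d_0$, then $\frac12\le\theta\le2$ and $|u|\le1$ on $\R\times\{t\}$.
\end{Lemma}

\pf Multiplying the equations in (\ref{NS}) by $1-v^{-1}$, $u$ and $1-\theta^{-1}$ gives
\[
\frac d{dt}\int\Big(\phi(v)+\frac{u^2}2+C_v\phi(\theta)\Big)dx+\int\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)dx=0 .
\]
This proves (\ref{ent}), and (\ref{Om}) follows since $\nu\le Cv$.

Each component of $\Omega_t$ has $z$-length at most $L$, and $|\theta-1|\le\frac14$, $|u|\le\frac14$ at its endpoints. On such a component the oscillation of $\int_1^\theta\xi^{-1}\sqrt{m(\xi)}\,d\xi$ is at most $\sqrt{LD}$. Hence $\frac12\le\theta\le2$ if $D$ is small. The oscillation of $u$ is then at most $C\sqrt{LD}$.\epf

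We call $t$ a {\it good time} if $D(t)\le d_0$. By (\ref{ent}), the other times form a set of measure less than some constant $T_0$. So every subinterval of $[0,T)$ of length at most one lies in an interval $[s,t]$ such that
\begin{equation}\label{win}
t-s\le T_0+1,\qquad s\mbox{ is a good time or }s=0 .
\end{equation}
At such a time $s$, the functions $|u|$, $\theta$ and $1/\theta$ are bounded by $C$.

\begin{Lemma}\label{Llow}
There is a constant $\theta_1>0$ such that $\theta\ge\theta_1$ on $\R\times[0,T)$.
\end{Lemma}

\pf By (\ref{p2}) and (H$_1$), the right side of (\ref{heat}) is at least $-\theta^2/(4\delta m)$, which is at least $-C_1\theta$ where $\theta\le1$. On an interval (\ref{win}), let $k(\tau)$ solve $C_vk'=-C_1k$ with $k(s)=\min\{\frac12,\inf\theta(\cdot,s)\}$. Then
\[
\frac{C_v}2\frac d{d\tau}\int(k-\theta)_+^2dx\le C_1\int(k-\theta)_+(\theta-k)\,dx\le0 ,
\]
so $\theta\ge k\ge c$ on $[s,t]$.\epf

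From now on $m\sim n\sim\theta^\alpha\ge c$. The first step of the next proof uses the multipliers of \cite{KS}, truncated as in \cite{LL}.

\begin{Lemma}\label{Lmom}
We have $|u|\le C$. For every $r\ge0$ and $0\le s\le t<T$,
\begin{equation}\label{mom}
\int_s^t\Big(\|\theta\|_\infty^r+\int\theta^r(u_z^2+\theta_z^2)\,dz\Big)d\tau\le C(r)(1+t-s).
\end{equation}
\end{Lemma}

\pf It suffices to work on an interval (\ref{win}). Fix a constant $K\ge2$ so large that $E(\cdot,s)\le C_vK$ and $\{E>C_vK\}\subset\Omega_\tau$ for all $\tau$, and put $W=(E-C_vK)_+$. Since $\{\theta>K\}$ has $z$-length at most $L$,
\begin{equation}\label{sob}
\|\theta\|_\infty^{r+1+\alpha}\le C(r)\Big(1+\int_{\{\theta>K\}}m\theta^{r-1}\theta_z^2\,dz\Big),\qquad r\ge1 .
\end{equation}
On any set where $\theta$ is bounded, $\iint m(u_z^2+\theta_z^2)\,dz\,d\tau$ is controlled by (\ref{ent}). We prove by induction on $r=1,2,\dots$ that
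\begin{equation}\label{Pr}
\sup_\tau\int_{\Omega_\tau}\theta^{r+1}dx+\iint m\theta^{r-1}\theta_z^2\,dz\,d\tau\le C(r).
\end{equation}

{\it Step 1: the case $r=1$.} Multiply $E_t=J_x$ by $W$ and $u_t=\sigma_x$ by $u^3$. By (\ref{flux}), (\ref{p2}) and $\|u\|\le C$,
\begin{gather*}
\frac d{d\tau}\int W^2dx+c\int mW_z^2\,dz\le C\int mu^2u_z^2\,dz+C\|\theta\|_\infty^2,\\
\frac d{d\tau}\int u^4dx+c\int mu^2u_z^2\,dz\le C\|\theta\|_\infty^2 .
\end{gather*}
Add a large multiple of the second inequality to the first. On $\{\theta>K\}$ we have $C_v\theta_z=W_z-uu_z$. So by (\ref{sob}) the dissipative terms dominate $\|\theta\|_\infty^{2+\alpha}$ up to a constant. Since $\alpha>0$, they absorb $C\|\theta\|^2_\infty$. This gives (\ref{Pr}) for $r=1$. With (\ref{sob}) it also gives
\[
\int_s^t\!\!\int_{\Omega_\tau}\theta^{4+\alpha}dx\,d\tau\le C .
\]

{\it Step 2: the bound on $u$.} For $k\ge\max\{1,\|u_0\|_\infty\}$, let $f=(u-k)_+$ and let $A_k$ be the subset of $\R\times[s,t]$ where $u>k$. Testing the momentum equation with $f$ gives
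\[
\sup_\tau\|f\|^2+\iint f_z^2\,dz\,d\tau\le C\iint_{A_k}\theta^2\,dx\,d\tau\le C|A_k|^{\frac{2+\alpha}{4+\alpha}} .
\]
Since $\|f\|_\infty^2\le L\int f_z^2dz$, we get for $l>k$
\[
(l-k)^4|A_l|\le\sup_\tau\|f\|^2\int_s^t\|f\|_\infty^2d\tau\le C|A_k|^{\frac{4+2\alpha}{4+\alpha}} .
\]
The last exponent exceeds one, and $|A_k|\le C$. Stampacchia's iteration lemma \cite[Ch.~II, Lemma B.1]{KiS} yields $u\le C$. The same argument applies to $-u$.

{\it Step 3: from $r$ to $r+1$.} By (\ref{Pr}), (\ref{sob}) and (\ref{Om}),
\[
\int_s^t\!\!\int_{\Omega_\tau}\theta^{r+2}dx\,d\tau\le C\int_s^t\|\theta\|_\infty^{r+1}d\tau\le C .
\]
Multiply (\ref{heat}) by $(\theta-K)_+^r$ and solve for the viscous heating. Using (\ref{p2}), we find
\[
\iint(\theta-K)_+^r\,mu_z^2\,dz\,d\tau\le C\sup_\tau\int_{\Omega_\tau}\theta^{r+1}dx+C\iint m\theta^{r-1}\theta_z^2\,dz\,d\tau+C\le C .
\]
Hence $\iint m\theta^ru_z^2\,dz\,d\tau\le C$. Now multiply $E_t=J_x$ by $W^{r+1}$. As $|u|\le C$ and $W\le C\theta$,
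\[
\sup_\tau\int W^{r+2}dx+\iint mW^rW_z^2\,dz\,d\tau\le C\iint m\theta^ru_z^2\,dz\,d\tau+C\le C .
\]
This gives (\ref{Pr}) for $r+1$. The bounds obtained in the induction, together with (\ref{sob}), imply (\ref{mom}).\epf

Define
\[
\tilde D(t)=\int\theta^{2\alpha}(u_z^2+\theta_z^2)\,dz .
\]
Since $D\ge c\int\theta^{\alpha-2}(u_z^2+\theta_z^2)dz$, the Cauchy--Schwarz inequality, (\ref{ent}) and (\ref{mom}) with $r=3\alpha+2$ give $\int_s^t\tilde D\,d\tau\le C(1+t-s)^{1/2}$. Consequently
\begin{equation}\label{sub}
\int_s^t\tilde D^{1/2}\big(1+\tilde D^{1/2}+\|\theta\|_\infty\big)d\tau\le C(1+t-s)^{3/4}.
\end{equation}
The next lemma is the main step of the paper.

\begin{Lemma}\label{Lkey}
Let ${\cal M}(t)=\sup_{\R\times[0,t]}|\Phi(v)|$. There are $C,c_1>0$ such that, for all $x_0\in\R$ and $0\le s\le t<T$,
\begin{equation}\label{key}
-C(1+t-s)-\tfrac12{\cal M}(t)\le\int_s^t\frac\sigma{m(\theta)}(x_0,\tau)\,d\tau\le C-c_1(t-s)+\tfrac12{\cal M}(t).
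\end{equation}
\end{Lemma}

\pf {\it Step 1: windows.} Let $z(x,\tau)=\int_{x_0}^x\nu\,dx'$, $r_0=2L+2$ and $r_j=2^{-j}r_0$. Define
\begin{gather*}
I_j=\{x:|z|<r_j\},\qquad\chi_j=\Big(1-\frac{|z|}{r_j}\Big)_+,\qquad M_j=\int\chi_j\,dx,\\
U_j=(u_j,E_j)=\frac1{M_j}\int\chi_jU\,dx,\\
a_j=\int_{I_j}|U_z|\,dz,\qquad b_j=\frac1{r_j}\int_{I_j}(|F|+|U_z|)\,dz .
\end{gather*}
All of these depend on $\tau$, and a dot denotes $d/d\tau$. We have $M_{j+1}\le M_j$, $a_{j+1}\le a_j$, $b_{j+1}\le2b_j$ and $a_j\le r_jb_j$. Also $|U-U_j|\le a_j$ on $I_j$.

By (\ref{Om}), and because $\nu\sim1$ off $\Omega_\tau$, we have $|I_0|\le C$. Hence (\ref{flux}), (\ref{p2}) and the bound on $u$ give
\[
\int_{I_0}|U_z|^2dz\le C\tilde D,\qquad\int_{I_0}|F|^2dz\le C(\tilde D+\|\theta\|_\infty^2).
\]
By (\ref{hardy}),
\begin{equation}\label{ab}
\sum_ja_jb_j\le\Big(\sum_j\frac{a_j^2}{r_j}\Big)^{1/2}\Big(\sum_jr_jb_j^2\Big)^{1/2}\le C\tilde D^{1/2}\big(\tilde D^{1/2}+\|\theta\|_\infty\big).
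\end{equation}

Since $z_\tau=\int_{x_0}^x\nu'(v)u_x\,dx'$, (\ref{nu}) shows that $|\partial_\tau\chi_j|\le Ca_j/r_j$ on $I_j$. Let $F_j^\pm=(\sigma_j^\pm,J_j^\pm)$ be the $dz$-average of $F$ over $\{0<\pm z<r_j\}$. From (\ref{cons}),
\begin{equation}\label{Udot}
M_j\dot U_j=F_j^+-F_j^-+\int\partial_\tau\chi_j\,(U-U_j)\,dx,\qquad\mbox{so}\quad M_j|\dot U_j|\le Cb_j(1+a_j).
\end{equation}

{\it Step 2: the stress at $x_0$.} Put
\[
\Pi_j=\frac12\int\sgn(z)\chi_j\,(u-u_j)\,dx,\qquad\lambda_j=\frac1{M_j}\int\sgn(z)\chi_j\,dx\in[-1,1].
\]
Since $u$ is bounded,
\begin{equation}\label{Pi}
|\Pi_j|\le CM_j\min(1,a_j).
\end{equation}
Integration by parts on each side of $x_0$ gives $\int\sgn(z)\chi_j\sigma_x\,dx=\sigma_j^++\sigma_j^--2\sigma(x_0,\tau)$. Combining this with the first component of (\ref{Udot}), we obtain
\begin{equation}\label{split}
\sigma(x_0,\tau)=-\dot\Pi_j+S_j,
\end{equation}
where
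\begin{equation}\label{S}
S_j=\frac{1-\lambda_j}2\sigma_j^++\frac{1+\lambda_j}2\sigma_j^-+\frac12\int(\sgn z-\lambda_j)\,\partial_\tau\chi_j\,(u-u_j)\,dx .
\end{equation}
The last term is bounded by $Ca_j/r_j$. Hence $|S_j|\le Cb_j$.

{\it Step 3: telescoping.} The values of $U$ lie in the convex set $\{|u|\le C,\ E\ge C_v\theta_1+u^2/2\}$, and so do the averages $U_j$. By (H$_1$), the function
\[
{\cal W}(u,E)=1\big/m\big((E-u^2/2)/C_v\big)
\]
is bounded and Lipschitz on this set. Let $w_j={\cal W}(U_j)$. Then
\[
|w_{j+1}-w_j|\le C\min(1,a_j),\qquad|\dot w_j|\le C|\dot U_j| .
\]
By continuity of the solution, $w_j\to1/m(\theta(x_0,\cdot))$ uniformly on $[s,t]$. Also $\sigma(x_0,\cdot)\in L^2(s,t)$ for a strong solution.

Use (\ref{split}) with index $j+1$ and integrate by parts:
\begin{align*}
\int_s^t\sigma(x_0,\tau)(w_{j+1}-w_j)\,d\tau={}&-\big[\Pi_{j+1}(w_{j+1}-w_j)\big]_s^t\\
&+\int_s^t\big(\Pi_{j+1}(\dot w_{j+1}-\dot w_j)+S_{j+1}(w_{j+1}-w_j)\big)d\tau .
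\end{align*}
For $i=j$ and $i=j+1$ we have $M_{j+1}\le M_i$. So the masses cancel between (\ref{Pi}) and (\ref{Udot}):
\[
|\Pi_{j+1}\dot w_i|\le C\min(1,a_j)\,b_j(1+a_j)\le Ca_jb_j .
\]
Also $|S_{j+1}(w_{j+1}-w_j)|\le Ca_jb_j$. In the same way,
\[
\int_s^t\sigma(x_0,\tau)w_0\,d\tau=-[\Pi_0w_0]_s^t+\int_s^t(\Pi_0\dot w_0+S_0w_0)\,d\tau,\qquad|\Pi_0\dot w_0|\le Ca_0b_0 .
\]
Summing over $j$ and using (\ref{ab}) and (\ref{sub}), we arrive at
\begin{equation}\label{sum}
\Big|\int_s^t\Big(\frac\sigma m(x_0,\tau)-S_0w_0\Big)d\tau\Big|\le C(1+t-s)^{3/4}+C\sum_j\big(M_j(s)+M_j(t)\big).
\end{equation}

{\it Step 4: the largest window.} By the choice of $r_0$, each of the sets $\{0<\pm z<r_0/2\}$ has a part of $z$-length at least one outside $\Omega_\tau$, and $v\sim\theta\sim1$ on that part. Together with (\ref{press}) and $\int_{I_0}\theta\,dx\le C$, this shows that the $dz$-averages of $p$ over $\{0<\pm z<r_0\}$ lie between two positive constants. It also shows that $M_0\ge c$, whence $E_0\le C$ and $w_0\sim1$.

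The first two terms in (\ref{S}) form a convex combination, and $\sigma=mu_z-p$. Therefore
\[
-C-C\tilde D^{1/2}\le S_0w_0\le-2c_1+C\tilde D^{1/2}
\]
for some $c_1>0$. By (\ref{sub}), the terms $\tilde D^{1/2}$ contribute at most $C(1+t-s)^{3/4}$ to the time integral.

{\it Step 5: the boundary terms.} Let $0<\eta<1$. By (\ref{ent}), there is $V$ such that $|\{v\notin[V^{-1},V]\}|\le\eta/2$ at all times. The rest of $I_j$ has measure at most $2r_j/\min_{[1/V,V]}\nu$. Hence $M_j\le\eta$ for $j\ge j(\eta)$. On the other hand, (\ref{nu}) gives $M_j\le Cr_je^{C{\cal M}(t)}$ on $[0,t]$. Thus
\[
\sum_jM_j\le Cj(\eta)+\sum_j\min\big\{\eta,\,C2^{-j}e^{C{\cal M}(t)}\big\}\le C(\eta)+C\eta\,{\cal M}(t),
\]
where the last $C$ does not depend on $\eta$. Fix $\eta$ so small that the last term in (\ref{sum}) is at most $C+\frac12{\cal M}(t)$. Since $C(1+t-s)^{3/4}\le C'+c_1(t-s)$, (\ref{key}) follows.\epf

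The bounds for $v$ now follow from a last-crossing argument of the kind used by Zlotnik \cite{Z}.

\begin{Lemma}\label{Lv}
$C^{-1}\le v\le C$ on $\R\times[0,T)$.
\end{Lemma}

\pf Let $V$ be a large constant with $V^{-1}\le v_0\le V$.

Suppose that $v(x_0,t)>V$, and let $s<t$ be the last time at which $v(x_0,s)=V$. By (\ref{mom}),
\[
\int_s^t\frac\theta{vm}\,d\tau\le\frac CV(1+t-s)\le c_1(1+t-s)
\]
if $V$ is large. So (\ref{Phi}) and (\ref{key}) give $\Phi(v(x_0,t))\le\Phi(V)+C+\frac12{\cal M}(t)$.

Suppose that $v(x_0,t)<V^{-1}$, and let $s<t$ be the last time at which $v(x_0,s)=V^{-1}$. At good times $\theta/m\ge c$, so
\[
\int_s^t\frac\theta{vm}\,d\tau\ge cV(t-s-T_0)_+ .
\]
For large $V$, (\ref{Phi}) and (\ref{key}) give $\Phi(v(x_0,t))\ge\Phi(V^{-1})-C(1+T_0)-\frac12{\cal M}(t)$.

Altogether ${\cal M}(t)\le C+\frac12{\cal M}(t)$. As ${\cal M}(t)$ is finite, ${\cal M}(t)\le C$.\epf

The coordinate $z$ is no longer needed. We now have
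\begin{equation}\label{AB}
u_t=(Au_x-p)_x,\qquad\theta_t=(B\theta_x)_x+C_v^{-1}(Au_x^2-pu_x),
\end{equation}
where $A=\mu/v$ and $B=\kappa/(C_vv)$ satisfy $A\sim B\sim\theta^\alpha$, and $p\sim\theta$.

\begin{Lemma}\label{Lup}
$\theta\le C$ on $\R\times[0,T)$.
\end{Lemma}

\pf Let $T'<T$, and suppose that $K=\sup_{\R\times[0,T']}\theta$ is large. Then $K$ is attained at a point $(x_0,t_0)$, and $t_0\ge t_1$ by Lemma \ref{Lloc}.

{\it Step 1: scaling.} Let $\ell$ be the supremum of the numbers $r$ such that $\theta>K/4$ on $\{|x-x_0|<r,\ t_0-r^2K^{-\alpha}<t\le t_0\}$. By (\ref{Om}), $0<\ell\le C/K$. Introduce
\[
x=x_0+\ell\xi,\qquad t=t_0+\ell^2K^{-\alpha}\tau,\qquad\vartheta=\theta/K .
\]
For large $K$ the cylinder $Q_8$ in $(\xi,\tau)$ lies in $\{t>0\}$. We have $0<\vartheta\le1$ on $Q_8$, $\vartheta(0,0)=1$, and $\vartheta\ge\frac14$ on $Q_1$. By maximality of $\ell$, $\vartheta=\frac14$ at some point $X_1\in\overline{Q_1}$. The equations (\ref{AB}) become
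\[
u_\tau=(\hat Au_\xi-f)_\xi,\qquad\vartheta_\tau=(\hat B\vartheta_\xi)_\xi+H,\qquad H=\frac{\hat Au_\xi^2-fu_\xi}{C_vK}.
\]
Here $\hat A=A/K^\alpha\sim\vartheta^\alpha$, $\hat B=B/K^\alpha\sim\vartheta^\alpha$ and $f=\ell p/K^\alpha$. Since $A\ge c$, we have $f^2/\hat A\le C\ell^2K^2\le C$. In particular $|f|\le C$ and $H\ge-C$.

{\it Step 2: the heating is small.} The equation for $u$ is uniformly parabolic in $Q_1$, and $|u|\le C$. By (P$_1$), $\osc_{Q_r}u\le Cr^\beta$ for $r\le8$. Test that equation with $(u-u(0,0))\zeta^2$, where $\zeta$ is a cutoff for $Q_r$ in $Q_{2r}$. Using only $\hat A\le C$ and $f^2/\hat A\le C$, we get
\[
\iint_{Q_r}\hat Au_\xi^2\le Cr\big(\osc_{Q_{2r}}u\big)^2+Cr^3 .
\]
Hence
\begin{equation}\label{morrey}
\iint_{Q_r}|H|\le\frac CKr^{1+2\beta},\qquad0<r\le4 .
\end{equation}

{\it Step 3: the cold set is not small.} We claim that $|\{\vartheta<\frac12\}\cap Q_2|\ge\epsilon_0$ for a constant $\epsilon_0\in(0,1)$. Let
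\[
l_k=\tfrac38+2^{-k-3},\qquad Q^k=X_1+Q_{\frac12+2^{-k-1}}\subset Q_2,\qquad A_k=\{\vartheta<l_k\}\cap Q^k ,
\]
and let $\zeta$ be a cutoff for $Q^{k+1}$ in $Q^k$. Test the equation for $\vartheta$ with $(l_k-\vartheta)_+\zeta^2$. As $\hat B\le C$ and $H\ge-C$,
\[
\sup_\tau\int\zeta^2(l_k-\vartheta)_+^2d\xi+\iint\zeta^2\hat B\,|\partial_\xi(l_k-\vartheta)_+|^2\le C4^k|A_k| .
\]
Since $\hat B\ge c$ where $\vartheta\ge\frac14$, the function $\psi=\zeta\,(l_k-\max(\vartheta,\frac14))_+$ satisfies
\[
\sup_\tau\int\psi^2d\xi+\iint\psi_\xi^2\le C4^k|A_k| .
\]
By the one-dimensional Gagliardo--Nirenberg inequality, $\iint\psi^6\le C(4^k|A_k|)^3$. On $A_{k+1}$ we have $\psi\ge2^{-k-4}$, so $|A_{k+1}|\le C2^{12k}|A_k|^3$. If $|A_0|$ were less than a suitable $\epsilon_0$, then $|A_k|\to0$ and $\vartheta(X_1)\ge\frac38$, a contradiction. This proves the claim.

{\it Step 4: conclusion.} Let $g=\min(1-\vartheta,\frac12)\ge0$. Set $\tilde B=\hat B$ on $Q_4\cap\{\vartheta>\frac12\}$ and $\tilde B=1$ elsewhere, so that $\tilde B\sim1$. Since $g$ is a concave function of $\vartheta$ which is constant for $\vartheta\le\frac12$,
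\[
g_\tau-(\tilde Bg_\xi)_\xi\ge-|H|\qquad\mbox{in }Q_4 .
\]
For a strong solution $H\in L^2(Q_4)$. Let $P\ge0$ be the potential of $|H|{\bf 1}_{Q_4}$ for this operator. By (P$_2$) and (\ref{morrey}), $P(0,0)\le C/K$.

The function $g+P$ is a nonnegative supersolution, and $g(0,0)=0$. By Step 3, $g=\frac12$ on a subset of $Q_2\cap\{\tau<-\epsilon_0/8\}$ of measure at least $\epsilon_0/2$. Thus (P$_3$) gives $\epsilon_0/4\le C/K$, that is, $K\le C$.\epf

\begin{Lemma}\label{Lhol}
The functions $u$ and $\theta$ are H\"older continuous in $x$, uniformly on $\R\times[0,T)$.
\end{Lemma}

\pf For $t\le t_1$ this follows from Lemma \ref{Lloc}. For later times, consider small cylinders $Q_r$ with vertex at any point of $\{t\ge t_1/2\}$. The equations (\ref{AB}) are now uniformly parabolic and $p\le C$. So (P$_1$) gives $\osc_{Q_r}u\le Cr^\beta$.

As in (\ref{morrey}), the source $H=C_v^{-1}(Au_x^2-pu_x)$ then satisfies $\iint_{Q_r}|H|\le Cr^{1+2\beta}$ on all these cylinders. By (P$_2$), the potential $P$ of $H{\bf 1}_{Q_r}$ is bounded by $Cr^{2\beta}$ on $Q_r$. Applying (P$_1$) to $\theta-P$ gives
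\[
\osc_{Q_\varrho}\theta\le C(\varrho/r)^\beta+Cr^{2\beta} .
\]
Now take $r=\sqrt\varrho$.\epf

\begin{Lemma}\label{LH1}
For $0\le s\le t<T$ with $t-s\le1$,
\[
\|(v-1,u,\theta-1)(t)\|_{H^1}^2+\int_s^t\|(v_t,u_t,\theta_t)\|^2d\tau\le C .
\]
\end{Lemma}

\pf By (\ref{ent}) and the pointwise bounds, $\|(v-1,u,\theta-1)\|\le C$. Put
\[
G=\frac\sigma{m(\theta)}+\frac1{m(1)},\qquad b=\frac v\kappa,\qquad\psi=\frac\theta{hm}-\frac\nu{m(1)} .
\]
Then $u_x=\nu G+\psi$ and $\theta_x=bq$. The function $\psi$ vanishes at $(v,\theta)=(1,1)$, so $\|\psi\|+\|\psi\|_\infty\le C$.

Let $X=\int(\nu G^2+bq^2)dx$. We have $(\nu G)_t=\sigma_{xx}-\psi_t$ and $(bq)_t=\theta_{xt}$ in $L^2(H^{-1})$, and $G,q\in L^2(H^1)$, locally in time. Therefore
\[
\frac12X'=-\int\Big(G_x\sigma_x+q_x\theta_t+G\psi_t+\frac12\nu_tG^2+\frac12b_tq^2\Big)dx .
\]
In this identity we use
\begin{gather*}
|\sigma_x-mG_x|\le C|q|(1+|G|),\qquad|C_v\theta_t-q_x|\le C(1+|G|)(|G|+|\psi|),\\
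|\psi_t|+|\nu_t|+|b_t|\le C(|G|+|\psi|+|\theta_t|).
\end{gather*}
Young's inequality then yields
\begin{equation}\label{X}
X'+c\|(G_x,q_x)\|^2\le C\int(G^4+q^4)\,dx+C(1+X).
\end{equation}

Let $\eta>0$. By Lemma \ref{Lhol} and mollification, $u=u^1+u^2$ with $\|u^1\|_\infty\le\eta$ and $\|u^2_x\|_\infty\le C(\eta)$. Then
\[
\int\nu G^4dx=\int G^3(u_x-\psi)\,dx\le3\eta\int G^2|G_x|\,dx+C(\eta)\int|G|^3dx .
\]
It follows that
\[
\int G^4dx\le C\eta^2\|G_x\|^2+C(\eta)\|G\|^2 .
\]
The same argument applied to $bq=\theta_x$ gives this inequality for $q$. For small $\eta$, (\ref{X}) becomes
\[
X'+c\|(G_x,q_x)\|^2\le C(1+X).
\]
Moreover $X\le C(1+D)$, so $\int_s^tX\,d\tau\le C$ when $t-s\le1$. The uniform Gronwall lemma gives
\[
X\le C,\qquad\int_s^t\|(G_x,q_x)\|^2d\tau\le C .
\]
These inequalities bound $\|(u_x,\theta_x)\|$ and the time derivatives.

Finally, differentiating (\ref{Phi}) shows that $\omega=v_x/\nu$ satisfies
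\[
\omega_t+\frac{\theta\nu}{mv^2}\,\omega=G_x+\frac1v\Big(\frac\theta m\Big)'\theta_x .
\]
The coefficient of $\omega$ is at least $c$. Hence $\frac d{dt}\|\omega\|^2+c\|\omega\|^2\le C(1+\|G_x\|^2)$, and so $\|v_x\|\le C$.\epf

Lemmas \ref{Llow}--\ref{LH1} are summarized as follows.

\begin{Corollary}[{\it A priori} estimates]\label{Cor}
Under {\rm(H$_1$)--(H$_3$)} and {\rm(\ref{apriori})}, the bounds {\rm(\ref{bounds})} hold on $[0,T)$ with a constant independent of $T$.
\end{Corollary}

\section{The proof of our main result}

Let $[0,T^*)$ be the maximal interval of existence given by Lemma \ref{Lloc}. In Theorem \ref{T1}, the assumption (\ref{apriori}) holds on this interval by (\ref{corr}). In Theorem \ref{T2} it holds because $vh(v)\ge v/C_0$ and $v$ is bounded below. In both cases Corollary \ref{Cor} gives (\ref{bounds}) on $[0,T^*)$.

If $T^*$ were finite, Lemma \ref{Lloc} could be applied at times close to $T^*$ with a fixed existence time. This would extend the solution beyond $T^*$. Hence $T^*=\infty$. Uniqueness is part of Lemma \ref{Lloc}.

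It remains to prove (\ref{limit}). Suppose that $|(v-1,u,\theta-1)(x_k,t_k)|\ge\epsilon>0$ along a sequence with $t_k\to\infty$. By Lemma \ref{LH1}, the translates $(v,u,\theta)(x_k+x,t_k+t)$ are bounded and equicontinuous on $\R\times[0,1]$. A subsequence converges locally uniformly to some $(\bar v,\bar u,\bar\theta)$, and
\[
\sup_{0\le t\le1}\|(\bar v-1,\bar u,\bar\theta-1)(t)\|\le C .
\]
By (\ref{ent}) and (\ref{bounds}), the translates of $u_x$ and $\theta_x$ tend to zero in $L^2(\R\times(0,1))$. So $\bar u$ and $\bar\theta$ do not depend on $x$, and the $L^2$ bound forces $\bar u=0$ and $\bar\theta=1$. Passing to the limit in the momentum equation gives $(1/\bar v)_x=0$, whence $\bar v=1$. This contradicts the choice of $(x_k,t_k)$. Theorems \ref{T1} and \ref{T2} are proved.

\end{document}
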